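# How much locality is needed to determine the axial anomaly?

Claude

*Autonomous unpublished manuscript*

**Abstract.** For gauge covariant regularizations which smear the fermion action, we find the exact degree of locality that fixes the axial anomaly. In QED in even dimension $d\ge4$, it is enough that the vertices approach their values at zero photon momentum faster than $|k|^{1-2/d}$ in each photon leg. For a semisimple gauge group in four dimensions, continuity of the vertices is enough. In both cases the axial current converges to the Pauli–Villars current in smooth, rapidly decreasing background fields of any strength. Both thresholds are sharp: on the threshold itself, every real multiple of the standard anomaly occurs.

## 1 Introduction

The axial anomaly [1] is often regarded as a consequence of gauge invariance alone. Jacquot [2] pointed out that some locality is also required. In a gauge invariant regularization of QED which smears the interaction with cutoff functions, he found an anomaly whose strength depends on their shapes. He argued that the usual strength returns when the regularized current is strictly local.

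On the positive side, Reisz and Rothe [3] and Frewer and Rothe [4] proved, order by order in the gauge field, that a gauge invariant lattice action without doublers gives the usual four-dimensional anomaly if its vertices decay exponentially in position space. The vertices of [2] are discontinuous at zero photon momentum, whereas those of [3,4] are analytic there. To our knowledge, the point between these extremes at which the anomaly ceases to be determined has not been located.

We locate it for QED in every even dimension $d\ge4$, and for non-abelian theories in four dimensions. The answer depends on the gauge group. In four dimensions a tail $|z|^{-9/2-\epsilon}$ in the position of each photon is harmless, and for gluons any integrable tail is harmless. The proof subtracts the amplitudes in each photon momentum separately, instead of expanding them in a Taylor series. Throughout, the gauge field is external and the fermion mass $m$ is positive.

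## 2 The regularized action

We work in Euclidean dimension $d=2n\ge4$, with Hermitian Dirac matrices and $\gamma_5=(-i)^n\gamma_1\cdots\gamma_d$. We write $\langle p\rangle=1+|p|$ and $d\bar p=d^dp/(2\pi)^d$. The potential $A$ is a Schwartz function with values in the Hermitian generators of a compact group, and it includes the coupling constant.

At unit cutoff the Dirac operator $\mathcal D_A=\gamma_\mu(\partial_\mu+iA_\mu)$ is replaced by

$$D[A]=D+\sum_{r\ge1}\frac1{r!}V_r(A,\dots,A).\tag{2.1}$$

Here $D$ is multiplication by a matrix $D(p)$ in momentum space, and $V_r$ is symmetric and multilinear. On plane waves $a_j=e_je^{ik_jx}$, the operator $V_r(a_1,\dots,a_r)$ takes the fermion momentum $p$ to $p+q$, where $q=\sum k_j$, with the vertex $v_r(p;k)$. We put $k=(k_1,\dots,k_r)$ and $|k|^2=\sum k_j^2$. The polarizations $e_j$ include the colour matrices and are left implicit.

The action is $\int\bar\psi(D_\Lambda[A]+m)\psi$, where $D_\Lambda[A]$ is built from

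$$D_\Lambda(p)=\Lambda D(p/\Lambda),\qquad v_r^\Lambda(p;k)=\Lambda^{1-r}v_r(p/\Lambda;k/\Lambda).\tag{2.2}$$

We call this a regularization if four conditions hold.

**(R1)** $D(p)$ is a constant matrix $D(\infty)$ plus a Schwartz function, and $D(p)=i\gamma\cdot p+O(p^2)$ near zero. It is invertible for $p\neq0$ and at infinity, so there are no doublers.

**(R2)** For every $N$ there are $C,N'$ such that, for all $r$, all $|\beta|\le N$ and unit polarizations,
$$|\partial_p^\beta v_r(p;k)|\le C^r\,r!\,\langle p\rangle^{-N}\prod_j\langle k_j\rangle^{N'}.$$

**(R3)** $D[A]$ is $O(d)$ covariant. It is also gauge covariant order by order in $A$: the variation $\delta A=\partial\omega+i[A,\omega]$ induces $\delta D[A]=i[D[A],\omega]$.

**(R4)** For each $A$ and large $\Lambda$, $D_\Lambda[A]+D_\Lambda[A]^\dagger\ge0$.

Explicit examples are given in Section 4. These conditions demand no continuity in the momenta $k_j$, and it is through such regularity that we measure locality. Let

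$$\Delta_jf=f-f|_{k_j=0},\qquad \Delta_I=\prod_{j\in I}\Delta_j,\qquad \alpha=1-\frac2d .\tag{2.3}$$

A leg is called abelian if its colour matrix lies in the centre of the Lie algebra. Our two locality conditions are the following.

**(C)** Every $v_r(p;k)$ is continuous.

**(L)** For each vertex with $r<d$ legs, all abelian, each non-empty set $I$ of its legs, and all $\beta,N$,
$$\sup_p\,\langle p\rangle^N|\Delta_I\partial_p^\beta v_r(p;k)|=o\Big(\prod_{j\in I}|k_j|^\alpha\Big)\quad\text{as }k\to0 .$$

For a semisimple group (L) is empty.

Let $S_A=(D_\Lambda[A]+m)^{-1}$ and $S=(D_\Lambda+m)^{-1}$. As in [2], the axial current is the unsmeared bilinear. Its expectation value and that of the pseudoscalar density are the distributions

$$j^\Lambda_\mu(x)=-\operatorname{tr}\gamma_\mu\gamma_5(S_A-S)(x,x),\qquad P^\Lambda(x)=-\operatorname{tr}\gamma_5(S_A-S)(x,x).\tag{2.4}$$

We take from the literature the result of Pauli–Villars (PV) regularization [1,5]. In our conventions, with $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+i[A_\mu,A_\nu]$, it reads

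$$\partial_\mu j^{PV}_\mu=2mP^{PV}+\mathcal A,\qquad \mathcal A=C_n\,\epsilon_{\mu_1\nu_1\dots\mu_n\nu_n}\operatorname{tr}F_{\mu_1\nu_1}\cdots F_{\mu_n\nu_n},\qquad C_n=\frac{2(-1)^n}{(4\pi)^nn!}.\tag{2.5}$$

**Theorem.**

1) *Let the group be $U(1)$ with $d\ge4$ even, or any compact group with $d=4$. If a regularization satisfies (C) and (L), then $j^\Lambda\to j^{PV}$ and $P^\Lambda\to P^{PV}$ as tempered distributions, for every $A$. In particular the anomaly is $\mathcal A$.*

2) *For $U(1)$ and every real $c$ there is a regularization which satisfies (C), and (L) with $O$ in place of $o$, whose limits $j,P$ exist and obey*
$$\partial_\mu j_\mu=2mP+c\,\mathcal A .\tag{2.6}$$

3) *For a semisimple group in $d=4$ and every real $c$ there is a regularization, with vertices bounded as in (R2) but not required to satisfy (C), whose limits obey (2.6).*

## 3 The regularized axial current

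This section proves statement 1). We treat $j^\Lambda$. The same argument applies to $P^\Lambda$ with $\gamma_5$ in place of $\gamma_\mu\gamma_5$.

Let $\Gamma_r(a_1,\dots,a_r)$ be the $r$-linear amplitude of $j^\Lambda_\mu(0)$ on plane waves. It is a finite sum of graphs, one for each ordered distribution of the $r$ legs among $\ell\le r$ vertices. A graph contributes $\int d\bar p\,\mathcal F$, where

$$\mathcal F=(-1)^{\ell+1}\operatorname{tr}\big[\gamma_\mu\gamma_5\,S(p_\ell)\,v^\Lambda_{r_\ell}(p_{\ell-1};k^{(\ell)})\cdots S(p_1)\,v^\Lambda_{r_1}(p_0;k^{(1)})\,S(p_0)\big].\tag{3.1}$$

Here $k^{(i)}$ are the momenta entering vertex $i$, their sum is $p_i-p_{i-1}$, and $p_0=p$.

All these integrals converge absolutely, and by (C) they are continuous in $k$. Since $p$ may be shifted, gauge covariance gives

$$\Gamma_{r+1}(a_1,\dots,a_r,\partial\omega)+\sum_{j=1}^r\Gamma_r(a_1,\dots,i[a_j,\omega],\dots,a_r)=0 .\tag{3.2}$$

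We shall use repeatedly that a continuous amplitude which is transverse in one leg vanishes when the momentum of that leg is zero. To see this, put $k_j=te$ in the transversality relation, divide by $t$, and let $t\to0$. The same limit in $V_1(\partial\omega)=i[D,\omega]$ shows that $D(p)$ commutes with the colour matrices and that

$$v_1(p;0)=e\cdot\partial D(p),\qquad v_1^\Lambda(p;k)\longrightarrow i\gamma\cdot e\quad(\Lambda\to\infty).\tag{3.3}$$

Next we establish the power counting. For a small fixed $\delta$ and $|p|\le\delta\Lambda$, the matrix $D_\Lambda(p)+m$ differs from $i\gamma\cdot p+m$ by at most $|p|/2$. For $|p|\ge\delta\Lambda$ and large $\Lambda$ its inverse is $O(1/\Lambda)$. Also $\partial^\beta D_\Lambda=O(\Lambda^{1-|\beta|})$ for $\beta\ne0$. Hence

$$|\partial^\beta S(p)|\le C\big(\langle p\rangle^{-1}+\Lambda^{-1}\big)^{1+|\beta|}.$$

Each propagator, and each derivative with respect to a fermion momentum, thus costs at most a factor $(1+\langle p\rangle/\Lambda)/\langle p\rangle$. The numerators are absorbed by the decay of any one vertex. After $s$ such derivatives the integrand (3.1) is bounded by

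$$C\Lambda^{\ell-r}\langle p\rangle^{-\ell-1-s}\langle p/\Lambda\rangle^{-N}.\tag{3.4}$$

From now on $N$ is large and fixed, and constants may depend polynomially on $k$. We also need

$$\int d\bar p\,\langle p\rangle^{-b}\langle p/\Lambda\rangle^{-N}=\begin{cases}O(\Lambda^{d-b}),&b<d,\\ O(\log\Lambda),&b\ge d.\end{cases}\tag{3.5}$$

Let $\mathcal F_r^0$ be the unregularized integrand with $r$ vertices $i\gamma\cdot e_j$, summed over their orderings. There are four cases.

**i) Fewer than $n$ legs.** The momenta, the polarization vectors and the direction of the current span at most $2r+1<d$ dimensions. Some reflection fixes all of them and reverses the sign of the axial current. Therefore $\Gamma_r=0$.

**ii) At least $d$ legs.** By (3.4) and (3.5), the graphs with $\ell<r$ tend to zero. For $\ell=r$, dominated convergence and (3.3) give $\Gamma_r\to\int d\bar p\,\mathcal F_r^0$.

**iii) Abelian legs, $n\le r<d$.** By (3.2) the amplitude is transverse in every leg, so it vanishes whenever one $k_j$ does. Consequently

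$$\Gamma_r=\Delta_1\cdots\Delta_r\Gamma_r ,\tag{3.6}$$

and we may take these differences under the integral sign.

Each $k_j$ enters (3.1) in two ways: through the fermion momenta $p_i$, and as an argument of exactly one vertex. Regard these as independent variables and write $\Delta_j=\Delta_j'+\Delta_j''$. Here $\Delta'_j$ is the difference in the first variable, and $\Delta''_j$ is the difference in the second, taken with the first set to zero.

Expand the product in (3.6), and let $I$ be the set of legs which carry $\Delta''$. Each $\Delta'$ is the integral of one derivative in the fermion momenta. The differences $\Delta''$ at each vertex are estimated by (L), at the momenta $k/\Lambda$. The term labelled by $I$ is therefore bounded by

$$C\,\eta\,\Lambda^{\ell-r-\alpha|I|}\langle p\rangle^{-b}\langle p/\Lambda\rangle^{-N},\qquad b=\ell+1+r-|I| .\tag{3.7}$$

Here $\eta=1$ if $I$ is empty. Otherwise $\eta$ is bounded and tends to zero at fixed $k$.

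If $b\ge d$, the integral is $O(\Lambda^{\ell-r-\alpha|I|}\log\Lambda)$. This tends to zero unless $\ell=r$ and $I$ is empty.

If $b<d$, the integral is $O(\eta\Lambda^\theta)$. Since $1-\alpha=1/n$ and $|I|\le r$,

$$\theta=d-1-2r+(1-\alpha)|I|\le-\Big(2-\frac1n\Big)(r-n)\le0 .\tag{3.8}$$

The value $\theta=0$ requires $|I|=r=n$, and then $\eta\to0$.

Only the terms with $\ell=r$ and $I$ empty remain. For them $b=2r+1>d$, and dominated convergence gives

$$\Gamma_r\longrightarrow\int d\bar p\;\Delta_1\cdots\Delta_r\mathcal F_r^0 .\tag{3.9}$$

**iv) A general compact group, $d=4$, $r=2,3$.** We first show that gauge covariance improves the continuity of the one-gluon vertex. At first order in $A$ it reads

$$V_2(a,\partial\omega)+V_1(i[a,\omega])=i[V_1(a),\omega].$$

Take $a=uX$ constant, with $u$ a vector and $X$ a generator, and take $\omega=Te^{ikx}$. By (R2), the first term has a symbol of size $O(|k|\langle p\rangle^{-N})$ for $|k|\le1$. By (3.3), the symbol of the right-hand side is

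$$i\,u\cdot\partial D(p+k)\,XT-i\,u\cdot\partial D(p)\,TX=u\cdot\partial D(p)\,i[X,T]+O(|k|\langle p\rangle^{-N}).$$

So $v_1$ is Lipschitz at $k=0$ for polarizations $u\,i[X,T]$. Commutators span the semisimple part of the algebra, and (L) covers the centre. For all polarizations and small $k$ we obtain

$$|v_1(p;k)-v_1(p;0)|\le C|k|^{1/2}\langle p\rangle^{-N}.\tag{3.10}$$

Since $\Gamma_1=0$, equation (3.2) makes $\Gamma_2$ transverse, so $\Gamma_2$ vanishes when either argument is constant. For constant $a_1$, the next identity (3.2) becomes

$$\Gamma_2(i[a_1,\omega],a_2)=-\Gamma_3(a_1,a_2,\partial\omega).\tag{3.11}$$

If $a_2$ is also constant, the left-hand side is zero. By continuity, $\Gamma_3$ then vanishes at $k=0$. We may therefore replace its integrand by $\mathcal F(k)-\mathcal F(0)$, and we split this single difference into a fermion momentum part and a vertex part as before.

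- The fermion momentum part obeys (3.4) with $s=1$. Its integral is $O(\Lambda^{-1}\log\Lambda)$ for $\ell<3$, and dominated convergence applies for $\ell=3$.
- For $\ell=3$, the vertex part integrates to $O(\Lambda^{-1/2}\log\Lambda)$ by (3.10).
- For $\ell<3$, the powers of $\Lambda$ in the vertex part cancel between (3.4) and (3.5). What is left is a factor $\sup_p\langle p\rangle^N|v_{r_i}(p;k^{(i)}/\Lambda)-v_{r_i}(p;0)|$, which tends to zero by (C) and (R2).

Hence

$$\Gamma_3\longrightarrow\int d\bar p\,\big[\mathcal F_3^0(k)-\mathcal F_3^0(0)\big].\tag{3.12}$$

If $\Gamma_2$ has a leg in the semisimple part, (3.11) expresses it as a fixed finite linear combination of values of $\Gamma_3$, so its limit is determined by (3.12). If both legs are abelian, case iii) applies.

In all four cases $\Gamma_r$ is bounded by a polynomial in $k$, uniformly in $\Lambda$. For $|k|\le\delta\Lambda$ this follows from the estimates above. For larger $k$, (3.4) gives a bound $C\Lambda^d\le C(|k|/\delta)^d$. The limits therefore commute with integration against Schwartz fields.

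It remains to control the sum over $r$ for a field of arbitrary strength. Put $V=D_\Lambda[A]-D_\Lambda$. By (R2), the momentum kernel of its term of order $r$ is bounded by

$$C^r\Lambda^{1-r}\langle p/\Lambda\rangle^{-N}f^{*r}(p'-p),\qquad f(k)=\langle k\rangle^{N'}|\hat A(k)|.$$

The convolution powers satisfy $\langle k\rangle^Nf^{*r}(k)\le C^r$. For large $\Lambda$ the series thus converges, and the sum of all orders $r\ge R$ obeys

$$|V^{(\ge R)}(p',p)|\le C\Lambda^{1-R}\langle p/\Lambda\rangle^{-N}\langle p'-p\rangle^{-N}.\tag{3.13}$$

With (3.3), this shows that $V(p',p)\to i\gamma\cdot\hat A(p'-p)$. It also shows that, for a test function $B$, the operator $BSV$ is a product of two Hilbert–Schmidt operators, so (2.4) is well defined. We now use the exact identity

$$S_A-S=\sum_{\ell=1}^{d+1}(-SV)^\ell S+(SV)^{n+1}S_A(VS)^{n+1}.\tag{3.14}$$

In the finite sum, the terms of order $r\le d+1$ in $A$ give the amplitudes $\Gamma_r$. The others contribute $O(\Lambda^{-1}\log\Lambda)$ in total, by (3.13) with $R\le d+2$ and (3.5).

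In the last term, the kernels of $(SV)^{n+1}$ and $(VS)^{n+1}$ converge pointwise and are bounded by $C\langle p\rangle^{-n-1}\langle p'-p\rangle^{-d}$. This bound is square integrable, so both operators converge in Hilbert–Schmidt norm.

By (R4), $\|S_A\|\le1/m$. Moreover $D_\Lambda[A]\psi\to\mathcal D_A\psi$ in $L^2$ for Schwartz spinors $\psi$, which form a core of the skew-adjoint operator $\mathcal D_A$. Therefore $S_A\to(\mathcal D_A+m)^{-1}$ strongly. The last term of (3.14) thus converges in trace norm to its unregularized counterpart.

Finally we identify the limit. Define the PV current with masses $m+aM$ and weights $(-1)^a\binom{d+1}{a}$, for $a=0,\dots,d+1$, and expand each propagator as in (3.14). The weighted integrands are differences of order $d+1$ in the mass, so they converge absolutely. The resulting amplitudes are continuous and $O(d)$ covariant, and they satisfy (3.2). They consequently vanish for $r<n$ and admit the same subtractions as above.

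After subtraction each mass gives a convergent integral. The term $a=0$ is the limit we have found, and the others are $O(1/M)$ by power counting. For a heavy mass the remainder in (3.14) is $O(M^{-3})$, since each of its three factors is $O(1/M)$ in the relevant norm. Letting $M\to\infty$ proves statement 1).

Condition (L) was used at its full strength only for $|I|=r=n$ in (3.8). Can the anomaly really change when this one estimate fails?

## 4 The divergence of the axial current at the threshold

We start from a regularization of the usual Wilson line type [6]. Let $g_t$ be the Gaussian with Fourier transform $e^{-tp^2}$, and let $U(x,y)$ be the parallel transporter along the straight line. Define the kernels

$$G_t(x,y)=g_t(x-y)U(x,y),\qquad D^0[A](x,y)=\delta(x-y)+\big[(\gamma\cdot\partial-1)g_1\big](x-y)\,U(x,y).\tag{4.1}$$

The free symbol is $D^0(p)=1+(i\gamma\cdot p-1)e^{-p^2}$, which satisfies (R1), and (R3) is manifest. The Hermitian part of $D^0[A]$ is $1-G_1$. It is non-negative because $U$ is unitary and $\int g_1=1$, which gives (R4). The vertices are

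$$v_r(p;k)=\int_{[0,1]^r}dt\;(e_1\cdot\partial)\cdots(e_r\cdot\partial)\,D^0\Big(p+\sum_jt_jk_j\Big),$$

with the colour matrices ordered along the line. They obey (R2) by Cauchy's inequalities. They are smooth in $k$, so (C) and (L) hold and statement 1) applies to $D^0[A]$. The vertices of $G_t$ have the same form.

Now let $W_\mu[A]$ be a real, gauge invariant pseudovector of scaling dimension $d-1$. We require it to be a polynomial in $A$, beginning at second order or higher, whose momentum kernels are polynomially bounded. For real $\lambda$ put

$$D[A]=D^0[A]+\lambda\,G_t\,W_\mu\gamma_\mu\gamma_5\,G_t .\tag{4.2}$$

The new term is covariant and anti-Hermitian, and it changes neither the free symbol nor $v_1$. Thus (4.2) is again a regularization. At cutoff $\Lambda$ the new term carries the factor $\Lambda^{2-d}$, and each leg attached to a factor $G_t$ costs a further $1/\Lambda$.

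The treatment of (3.14) used continuity only for $v_1$. So the two currents can differ in the limit only through the finitely many graphs of order $r\le d+1$ which contain the new term.

If such a graph has two or more vertices, its loop integral is $O(\Lambda^{d-3})$, and it vanishes in the limit. If it has one vertex, the loop integral is $O(\Lambda^{d-2})$, and it survives only when no leg is attached to $G_t$. In that graph we rescale $p\to\Lambda p$. The integrand is dominated by $C|p|^{-2}\langle p\rangle^{-N}$, and we find

$$\lim j^\Lambda_\mu=j^{PV}_\mu+\lambda\kappa W_\mu,\qquad \kappa\,\delta_{\mu\nu}=\int d\bar p\,e^{-2tp^2}\operatorname{tr}\big[\gamma_\mu\gamma_5\,D^0(p)^{-1}\gamma_\nu\gamma_5\,D^0(p)^{-1}\big].\tag{4.3}$$

With $y=e^{-p^2}$ and $N_c$ the dimension of the fermion representation,

$$\kappa=2^nN_c\int d\bar p\;e^{-2tp^2}\,\frac{(1-2/d)\,p^2y^2-(1-y)^2}{\big[(1-y)^2+p^2y^2\big]^2}.\tag{4.4}$$

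The fraction behaves as $(1-2/d)/p^2$ near the origin and is bounded away from it. Hence $\kappa>0$ for large $t$, and we fix such a $t$. For the pseudoscalar density the corresponding trace is proportional to $\operatorname{tr}\gamma_\nu=0$, so $P^\Lambda\to P^{PV}$.

If $\partial_\mu W_\mu=\mathcal A$, we obtain (2.6) with

$$c=1+\lambda\kappa ,\tag{4.5}$$

which takes every real value. The problem is to choose $W$ as local as possible.

For $U(1)$ we take

$$W_\mu(x)=2nC_n\int\prod_{j=1}^nd\bar k_j\;e^{iqx}\,\frac{k_1^2\hat A_\nu(k_1)-k_{1\nu}\,k_1\cdot\hat A(k_1)}{k_1^2+\dots+k_n^2}\;\epsilon_{\mu\nu\rho_2\sigma_2\dots\rho_n\sigma_n}\prod_{j=2}^n\hat F_{\rho_j\sigma_j}(k_j).\tag{4.6}$$

This is real, gauge invariant and of dimension $d-1$. In its divergence, the Bianchi identity reduces $q_\mu$ to $k_{1\mu}$. The result is the Fourier integral for $\mathcal A$ with the extra weight $nk_1^2/|k|^2$. The rest of the integrand is symmetric in the $k_j$, and the symmetrized weight is one. So $\partial_\mu W_\mu=\mathcal A$.

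The symmetrized kernel $w$ of (4.6) satisfies

$$|w(k)|\le C\,\frac{|k_1|\cdots|k_n|}{|k|}\le C\prod_{j=1}^n|k_j|^{1-1/n}.\tag{4.7}$$

It is continuous, and it vanishes when any of its momenta does. Every new vertex in (4.2) is a sum of terms, each equal to $w$ on $n$ of the legs times a smooth function. A difference $\Delta_j$ in one of these $n$ legs leaves such a term unchanged. A difference in another leg acts on the smooth function and gives $O(|k_j|)$. Since $1-1/n=\alpha$, condition (L) holds with $O$ in place of $o$. This proves statement 2).

For a semisimple group in four dimensions, write $\mathcal A=\partial_\nu K_\nu$, where $K$ is the Chern–Simons current, and take

$$W_\mu=\frac{\partial_\mu}{\partial^2}\mathcal A=\frac{\partial_\mu\partial_\nu}{\partial^2}K_\nu .\tag{4.8}$$

The first form, the familiar anomaly pole [7], shows that $W$ is gauge invariant with divergence $\mathcal A$. The second shows that its kernels are polynomials times the bounded factor $q_\mu q_\nu/q^2$. This proves statement 3).

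Below the abelian threshold the anomaly need not even be finite. Replace $w$ by $w/|k|^\zeta$ with $0<\zeta<n-1$. The vertices remain continuous, and the exponent in (4.7) becomes $\alpha-\zeta/n$. The one-vertex graph is multiplied by $\Lambda^\zeta$, so the $n$-photon part of $\partial_\mu j^\Lambda_\mu$ diverges as $\Lambda^\zeta$ when $\lambda\ne0$.

## 5 Discussion

What does (L) mean in position space? Suppose that near $k=0$ a vertex can be written as $\int dz\,e^{i\sum k_jz_j}\tilde v_r(p;z)$, and that for all $\beta,N$

$$\int dz\,\prod_j\langle z_j\rangle^{\alpha}\;\sup_p\langle p\rangle^N|\partial^\beta_p\tilde v_r(p;z)|<\infty .\tag{5.1}$$

Then (L) follows from $|e^{ikz}-1|\le\min(2,|k||z|)$ and dominated convergence. In four-dimensional QED half a moment per photon is thus sufficient, which allows the tail $|z|^{-9/2-\epsilon}$. For gluons, integrable kernels already give (C).

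How is this related to the lattice results? The use of gauge invariance to fix subtraction constants goes back to Rosenberg [8] and is the basis of [3,4]. The vanishing of $\Gamma_3$ at zero momentum is derived in [4] for analytic vertices. The observation that an abelian amplitude vanishes in each photon momentum separately is familiar from Coleman and Hill [9]. What is new here is the estimate (3.7) with fractional exponents, the use of (3.10) and (3.11) to dispense with any assumed smoothness in the gluon momenta, and the matching examples.

Cases ii) and iii) use neither rotation symmetry nor (R4). They apply to $U(1)$ lattice amplitudes, with the Brillouin zone taking the place of the factor $\langle p/\Lambda\rangle^{-N}$. A local point-split current adds a vertex with $r_0$ legs and weight $\Lambda^{-r_0}$, which leaves the prefactor $\Lambda^{\ell-r}$ unchanged. The conclusion of [3] for the triangle therefore holds under (C) and (L).

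Other work is complementary. Adams [10] treats the overlap operator non-perturbatively in the background field. Anomalies have also been calculated in nonlocal regularization [11] and for bilocal Dirac operators defined by a zeta function [12]. Giuliani, Mastropietro and Porta [13] include short-range fermion interactions, which we do not, and fix the anomaly through Ward identities and the differentiability of a remainder.

Where does the scheme of [2] lie? Its kinetic term $\rho_1^2\gamma\cdot p$ vanishes at large momenta, so it is outside (R1). Its one-photon vertex also violates (C). As $k\to0$, that vertex tends to $\rho_2^2\gamma_\mu$ for a transverse photon and to $\partial_\mu(\rho_1^2\gamma\cdot p)$ for a longitudinal one.

In fact decreasing cutoff functions cannot restore the usual strength in that scheme. With $h=\rho_2/\rho_1^2$ and $E(p)=(p^2+m^2\rho_1^{-4})^{-1}$, the anomalous term obtained in [2] is proportional to

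$$\epsilon_{\gamma\delta\rho\sigma}\int d\bar p\;\rho_2(p)h(p)h(p-k_1)h(p+k_2)\,p_\sigma E(p)\big[k_{1\rho}E(p-k_1)+k_{2\rho}E(p+k_2)\big].$$

The term bilinear in $k_1,k_2$ arises by expanding $h(p+k_2)$ in the first summand and $h(p-k_1)$ in the second. With $s=p^2/\Lambda^2$ and the normalization of [2], its coefficient is

$$c=-\int_0^\infty ds\;\rho_2h^2h'\left(\frac{s}{s+m^2\Lambda^{-2}\rho_1^{-4}}\right)^2 .\tag{5.2}$$

Suppose that the integral converges absolutely at $m=0$ and that $\rho_2h^3\to0$ at infinity. An integration by parts then gives, for $\Lambda\to\infty$,

$$c=\frac13+\frac13\int_0^\infty ds\;h^3\rho_2' .\tag{5.3}$$

This is less than $1/3$ for every decreasing $\rho_2$.

For $\rho_1=e^{-as}$, $\rho_2=e^{-bs}$ and $x=b/a>3/2$, we recover the value $(x-2)/(4x-6)$ of [2]. For $x\le3/2$, however, (5.2) diverges as $m/\Lambda\to0$, by monotone convergence. The continuation to $x=4/3$, by which $c=1$ is reached in [2], is therefore not justified. The general conclusion that gauge invariance does not suffice is correct, as statements 2) and 3) show.

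## 6 Conclusion and summary

Within the class (R1)–(R4), we have found how much locality fixes the axial anomaly. In QED the critical exponent is $1-2/d$ per photon leg. For a semisimple group in four dimensions the dividing line lies between bounded and continuous vertices.

Above these thresholds the whole axial current, and not only its divergence, has the Pauli–Villars limit in Schwartz background fields of any strength. On the thresholds the anomaly can be any real multiple of the standard one, although the current is the unsmeared bilinear and the action is gauge and Euclidean invariant. Radiative corrections from a dynamical gauge field, and non-abelian groups in more than four dimensions, are not covered.
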